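\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hn}{\mathbb{H}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Gl}{\mathsf{GL}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\fr}{\mathfrak}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cyc}{\mathfrak{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{\mathsf{Tr}}
\DeclareMathOperator{\ke}{\mathsf{Ker}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

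\title[Integrability of $\SO^*(2n)$-type structures]
{Integrability of $\SO^*(2n)$-type structures -- A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the first-order integrability conditions for
$\SO^*(2n)$- and $\SO^*(2n)\Sp(1)$-structures, which are due to Chrysikos,
Gregorovi\v{c} and Winther. The algebraic types of the intrinsic torsion and
the integrability conditions are both read off from one normal form for torsion
tensors. This normal form comes from a lemma about trilinear forms on $\C^2$.
The proof uses no highest weights, branching rules or multiplicity arguments,
and it is the same for all $n\geq2$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This note concerns $4n$-dimensional manifolds $(n\geq 2)$ carrying an almost
hypercomplex structure $H$, or an almost quaternionic structure $Q$, together
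with a non-degenerate Hermitian 2-form $\omega$. The pairs $(H,\omega)$ and
$(Q,\omega)$ are known as \textsf{almost hypercomplex skew-Hermitian} (hs-H) and
\textsf{almost quaternionic skew-Hermitian} (qs-H) \textsf{structures}. Their
structure groups are $\SO^*(2n)$ and $\SO^*(2n)\Sp(1)$, respectively.

In \cite{CGWI}, Chrysikos, Gregorovi\v{c} and Winther split the intrinsic
torsion into types $\X_1,\dots,\X_7$ in the first case and $\X_1,\dots,\X_5$ in
the second. They also constructed canonical connections $\nabla^{H,\omega}$ and
$\nabla^{Q,\omega}$. The main result of their sequel
\cite[Theorems 1.3, 1.5, 1.7--1.10]{CGWII} says which types obstruct the
integrability of each ingredient. For an almost qs-H structure, the types
$\X_{345}$, $\X_{15}$ and $\X_5$ mean respectively that $Q$ is quaternionic,
that $\omega$ is closed, and that both hold. For an almost hs-H structure the
corresponding types are $\X_{3457}$, $\X_{1567}$ and $\X_{57}$. These theorems
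are quoted and applied in \cite{CCG,CG}, and we know of no other proof of them.

The proof in \cite{CGWII} branches the intrinsic torsion modules of
$\Gl(n,\Hn)\Sp(1)$ and $\Sp(4n,\R)$ to the smaller groups. It then locates the
resulting summands by means of the irreducible decompositions, the normalization
conditions and the description of the symplectic torsion obtained in
\cite[Sections 3 and 4]{CGWI}.

Here we prove all six theorems without these results. Write the complexified
tangent space as $\E\otimes\Hh$, with $\dim\Hh=2$. The intrinsic torsion turns
out to be a pair $[a,b]$ of vector-valued trilinear forms on $\E$, where $a$ is
skew in its first two arguments and $b$ is symmetric in its last two. Then $H$
is hypercomplex exactly when $a=0$, and $Q$ is quaternionic exactly when $a$ is
pure trace. The form $\omega$ is closed exactly when the cyclic sum of $a$
vanishes and $b$ is totally symmetric. The seven types are the pieces of $a$ and
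$b$ cut out by cyclic sums and traces, so the theorems follow by inspection.

The tools are classical. The $\E\Hh$-formalism is Salamon's \cite{Sal}, and
Lemma \ref{spinor} is standard two-spinor algebra \cite{PR}. Splitting a torsion
tensor according to its symmetry in the $\Hh$-arguments goes back to Salamon
\cite{Sal} and to Bailey and Eastwood \cite{BE}. In particular, part \textsf{1)}
of Proposition \ref{normal} is known in substance, see also \cite{AM}. The
conformal analogue of the qs-H case was treated by \v{C}ap and Sala\v{c}
\cite{CS}, using Kostant's theorem. Our contribution is to compute the image of
$\fr{sp}(1)$ and the differential $\dd\omega$ in the same normal form, which
makes the representation theory unnecessary. Section \ref{sec1} derives the
normal form and the types, and Section \ref{sec2} contains the theorems.

\section{The torsion of $\SO^*(2n)$-structures and
$\SO^*(2n)\Sp(1)$-structures}\label{sec1}

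\subsection{Basics and conventions}\label{basics}
Fix $n\geq2$. Let $\E=\C^{2n}$ carry a non-degenerate symmetric bilinear form
$g$, and let $\Hh=\C^2$ carry a non-zero skew form $\ep$. The model tangent
space $V=[\E\Hh]$ is the real form of $\E\otimes\Hh$ defined by quaternionic
structures on $\E$ and $\Hh$ compatible with $g$ and $\ep$. Its scalar 2-form is
$\omega=g\otimes\ep$. The Lie algebras $\fr{gl}(n,\Hn)$, $\fr{so}^*(2n)$ and
$\fr{sp}(1)$ are real forms of $\fr{gl}(\E)$, $\fr{so}(\E,g)$ and
$\fr{sl}(\Hh)$.

We complexify all tensors on $V$. Every subspace below is defined through $g$,
$\ep$ and permutations of arguments, with real coefficients. It is therefore
stable under conjugation and under $\SO^*(2n)\Sp(1)$. We use the same symbol for
such a subspace, for its real form, and for the associated bundle.

A $(1,2)$-tensor $C$ is identified with the trilinear form
$C(X,Y,Z)=\omega(C(X,Y),Z)$, which we always evaluate on
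\[
X=x\otimes p\,,\qquad Y=y\otimes q\,,\qquad Z=z\otimes r\,.
\]
Arguments from $\E$ are written as subscripts. With these conventions:
\begin{itemize}
\item $V^*\otimes\fr{gl}(n,\Hn)$ consists of the tensors
$\hat b(X,Y,Z):=b_{xyz}(p)\,\ep(q,r)$, where $b$ is any $\Hh^*$-valued
trilinear form on $\E$;
\item $V^*\otimes\fr{so}^*(2n)$ consists of those $\hat b$ with
$b_{xyz}=-b_{xzy}$;
\item $V^*\otimes\fr{sp}(1)$ consists of the tensors $g(y,z)\,\sigma_x(p,q,r)$
with $\sigma_x$ symmetric in $q,r$.
\end{itemize}
We write $\cyc$ for the cyclic sum of a trilinear form, on $V$ or on $\E$. The
\textsf{Spencer operator} is $\delta C(X,Y,Z)=C(X,Y,Z)-C(Y,X,Z)$.

Let $\nabla$ be a connection with torsion $T$, adapted to a $G$-structure on
$M$. The other adapted connections are $\nabla+C$, with $C$ taking values in
$V^*\otimes\fr g$, and their torsion is $T+\delta C$. The class of $T$ modulo
$\delta(V^*\otimes\fr g)$ is the \textsf{intrinsic torsion}. Since $\delta$ has
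constant rank, every smooth representative of this class is the torsion of an
adapted connection. One calls $H$ \textsf{hypercomplex}, respectively $Q$
\textsf{quaternionic}, if it is preserved by a torsion-free connection. Hence,
for any connection preserving $(H,\omega)$, respectively $(Q,\omega)$,
\begin{equation}\label{criteria}
\begin{aligned}
H\text{ is hypercomplex}&\iff T\in\delta\big(V^*\otimes\fr{gl}(n,\Hn)\big)\,,\\
Q\text{ is quaternionic}&\iff
T\in\delta\big(V^*\otimes(\fr{gl}(n,\Hn)\oplus\fr{sp}(1))\big)\,,\\
\dd\omega=0&\iff\cyc T=0\,.
\end{aligned}
\end{equation}
The last line holds because $\nabla\omega=0$ turns Cartan's formula for
$\dd\omega$ into $\dd\omega=\cyc T$.

\subsection{A normal form for torsion tensors}
Everything rests on the following lemma.

\begin{lem}\label{spinor}
Let $s\in S^3\Hh^*$ and $\phi,\psi,\chi\in\Hh^*$. The trilinear form
\begin{equation}\label{tri}
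s(p,q,r)+\phi(p)\ep(q,r)+\psi(q)\ep(r,p)+\chi(r)\ep(p,q)
\end{equation}
vanishes if and only if $s=0$ and $\phi=\psi=\chi$. Every trilinear form on
$\Hh$ has a unique expression \eqref{tri} with $\chi=0$.
\end{lem}

\begin{proof}
For $s=0$ and $\phi=\psi=\chi$ the form is alternating, hence zero, as
$\dim\Hh=2$. Subtracting this identity, we may assume that $\chi=0$. If
\eqref{tri} then vanishes, $p=q=r$ gives $s=0$. Next $q=r$ gives $\psi=0$, and
so $\phi=0$. This proves the first claim and the uniqueness. Existence follows
from $4+2+2=2^3$.
\end{proof}

For $\xi\in\E^*\otimes S^3\Hh^*$ and $\eta\in\E^*\otimes\Hh^*$ we set
\begin{align*}
(\xi\wedge g)_{xyz}&:=\xi_x\,g(y,z)-\xi_y\,g(x,z)\,,\\
(\eta\cdot g)_{xyz}&:=\eta_x\,g(y,z)+\eta_y\,g(z,x)+\eta_z\,g(x,y)\,.
\end{align*}

\begin{prop}\label{normal}
\textsf{1)} The formula
\[
[a,b](X,Y,Z):=a_{xyz}(p,q,r)+b_{xyz}(p)\,\ep(q,r)+b_{yxz}(q)\,\ep(r,p)
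\]
is a linear bijection from the pairs $a\in\Lambda^2\E^*\otimes\E^*\otimes
S^3\Hh^*$, $b\in(\E^*)^{\otimes3}\otimes\Hh^*$ onto $\Lambda^2V^*\otimes V$.
Moreover, $\delta\hat b=[0,b]$.\\
\textsf{2)} The space $\delta(V^*\otimes\fr{sp}(1))$ consists of the tensors
$[\xi\wedge g,b^\eta]$, where $\xi,\eta$ are arbitrary and
$b^\eta_{xyz}:=\eta_x\,g(y,z)+2\eta_y\,g(x,z)$.\\
\textsf{3)} Suppose that $b_{xyz}=b_{xzy}$. Then $\cyc[a,b]=0$ if and only if
$\cyc a=0$ and $b$ is totally symmetric.
\end{prop}

\begin{proof}
\textsf{1)} By Lemma \ref{spinor}, a trilinear form $T$ on $V$ is uniquely of
the shape
\[
T(X,Y,Z)=a_{xyz}(p,q,r)+b_{xyz}(p)\ep(q,r)+c_{xyz}(q)\ep(r,p)\,,
\]
with $a_{xyz}\in S^3\Hh^*$. Then
\[
-T(Y,X,Z)=-a_{yxz}(p,q,r)+c_{yxz}(p)\ep(q,r)+b_{yxz}(q)\ep(r,p)\,.
\]
So $T$ is skew in $X,Y$ exactly when $a_{xyz}=-a_{yxz}$ and $c_{xyz}=b_{yxz}$.
The identity $\delta\hat b=[0,b]$ is the definition of $\delta$.

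\textsf{2)} Write $\sigma_x(p,q,r)=\xi_x(p,q,r)+\eta_x(p)\ep(q,r)
+\eta'_x(q)\ep(r,p)$. Then
\[
\sigma_x(p,q,r)-\sigma_x(p,r,q)
=2\eta_x(p)\ep(q,r)+\eta'_x(q)\ep(r,p)+\eta'_x(r)\ep(p,q)\,,
\]
so by Lemma \ref{spinor}, $\sigma_x$ is symmetric in $q,r$ exactly when
$\eta'=2\eta$. In that case $\delta$ sends $g(y,z)\sigma_x(p,q,r)$ to
\begin{align*}
&g(y,z)\big(\xi_x(p,q,r)+\eta_x(p)\ep(q,r)+2\eta_x(q)\ep(r,p)\big)\\
&\qquad-g(x,z)\big(\xi_y(p,q,r)+\eta_y(q)\ep(p,r)+2\eta_y(p)\ep(r,q)\big)\,,
\end{align*}
which is $[\xi\wedge g,b^\eta]$.

\textsf{3)} Now $\hat b$ is skew in $Y,Z$, so $\cyc\,\delta\hat b=2\,\cyc\hat b$.
Therefore $\cyc[a,b](X,Y,Z)$ equals
\[
(\cyc a)_{xyz}(p,q,r)+2\big(b_{xyz}(p)\ep(q,r)+b_{yzx}(q)\ep(r,p)
+b_{zxy}(r)\ep(p,q)\big)\,.
\]
By Lemma \ref{spinor}, this vanishes exactly when $\cyc a=0$ and
$b_{xyz}=b_{yzx}=b_{zxy}$. As $b_{xyz}=b_{xzy}$, the latter condition is total
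symmetry.
\end{proof}

\subsection{The algebraic types}
Let
\[
\D:=\{[a,b]: b_{xyz}=b_{xzy}\}\,.
\]
For a trilinear form $c$ on $\E$ put $(\Tr c)_x:=\sum_ic_{xe_ie_i}$, where
$\{e_i\}$ is a $g$-orthonormal basis. Table \ref{types} defines seven submodules
of $\D$. There $(\eta\otimes g)_{xyz}:=\eta_x\,g(y,z)$, and $\K$ denotes the
module of trace-free 3-tensors of mixed symmetry. Its two realizations, in
$\X_1$ and in $\X_3$, are identified by $b\mapsto b_{xyz}-b_{yxz}$, whose inverse
is $a\mapsto\frac13(a_{xyz}+a_{xzy})$. We abbreviate
$\X_{ij\dots}:=\X_i\oplus\X_j\oplus\cdots$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l}
type & elements of $\D$ & module\\ \hline
$\X_1$ & $[a,0]$ with $\cyc a=0$ and $\Tr a=0$ & $[\K S^3\Hh]^*$\\
$\X_2$ & $[a,0]$ with $a$ alternating & $[\Lambda^3\E S^3\Hh]^*$\\
$\X_3$ & $[0,b]$ with $\cyc b=0$ and $\Tr b=0$ & $[\K\Hh]^*$\\
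$\X_4$ & $[0,\ \eta\cdot g-\frac{n+1}{n}\,\eta\otimes g]$ & $[\E\Hh]^*$\\
$\X_5$ & $[0,b]$ with $b$ totally symmetric and $\Tr b=0$ & $[S^3_0\E\Hh]^*$\\
$\X_6$ & $[\xi\wedge g,0]$ & $[\E S^3\Hh]^*$\\
$\X_7$ & $[0,\eta\cdot g]$ & $[\E\Hh]^*$
\end{tabular}
\medskip
\caption{The seven algebraic types}\label{types}
\end{table}

\begin{prop}\label{decomp}
\textsf{1)} $\D=\X_{1234567}$ and
$\X_{12345}=\{[a,b]\in\D:\Tr a=0,\ \Tr b=0\}$.\\
\textsf{2)} In $\Lambda^2V^*\otimes V$, the module $\D$ is a complement of
$\delta(V^*\otimes\fr{so}^*(2n))$, and the module $\X_{12345}$ is a complement of
$\delta\big(V^*\otimes(\fr{so}^*(2n)\oplus\fr{sp}(1))\big)$.
\end{prop}

\begin{proof}
\textsf{1)} Since $\Tr(\xi\wedge g)=(2n-1)\xi$ and $\Tr(\eta\cdot g)=(2n+2)\eta$,
the sum $\X_{67}$ is a complement in $\D$ of $\{\Tr a=0,\ \Tr b=0\}$. The
projection $\frac13\cyc$ splits the tensors $a$ with $\Tr a=0$ into $\X_1$ and
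$\X_2$.

A tensor $b$ symmetric in $y,z$ has just one further trace,
$(\Tr'b)_z:=\sum_ib_{e_ie_iz}$. On $\X_4$ we have $\Tr b=0$ and
$\Tr'b=\frac1n(n+1)(2n-1)\eta$. Thus $\X_4$ is a complement of the totally
trace-free $b$ among those with $\Tr b=0$. The elements of $\X_5$ are totally
trace-free, and so are those of $\X_3$, because $\Tr\cyc b=\Tr b+2\Tr'b$. Finally,
$\frac13\cyc$ splits the totally trace-free $b$ into $\X_3$ and $\X_5$.

\textsf{2)} By Proposition \ref{normal}, $\delta(V^*\otimes\fr{so}^*(2n))$
consists of the $[0,b]$ with $b$ skew in $y,z$. So $\D$ is a complement, and the
projection onto $\D$ symmetrizes $b$ in $y,z$. This projection sends
$[\xi\wedge g,b^\eta]$ to $[\xi\wedge g,\eta\cdot g]$. Hence
\begin{equation}\label{lost}
\delta\big(V^*\otimes(\fr{so}^*(2n)\oplus\fr{sp}(1))\big)
=\delta\big(V^*\otimes\fr{so}^*(2n)\big)\oplus\X_{67}\,,
\end{equation}
and the last claim follows.
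\end{proof}

So the intrinsic torsion of an almost hs-H structure has a unique representative
in $\D$, and that of an almost qs-H structure has a unique representative in
$\X_{12345}$. We call it the \textsf{normalized torsion}. The structure is
\textsf{of type $\X_{ij\dots}$} if its normalized torsion takes values in
$\X_{ij\dots}$.

\begin{rem}\label{labels}
These are the types of \cite{CGWI,CGWII}, where they are named by the last
column of Table \ref{types}. Modules with different numbers have no common
irreducible summand (see \cite[\S19.5]{FH}), except that $\X_4\cong\X_7$, and
$\X_2\cong\X_6$ if $n=2$. These coincidences are resolved by \eqref{lost}: the
sum $\X_{67}$ is the part of the intrinsic torsion which is lost in passing from
$\SO^*(2n)$ to $\SO^*(2n)\Sp(1)$. By Proposition \ref{inter} below, no other
choice of $\X_6$ and $\X_7$ is compatible with \cite[Theorem 1.9]{CGWII}. The
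choice of the complement $\X_4$ of $\X_7$ in $\X_{47}$, or of $\X_2$ in $\X_{26}$
for $n=2$, does not affect the classes of structures in Theorems \ref{thmQ} and
\ref{thmH}. This remark serves only to compare names and is not used in the
proofs.
\end{rem}

\subsection{The canonical connections}\label{canon}
In \cite{CGWII} the theorems are also phrased through the torsion of
$\nabla^{H,\omega}$ and $\nabla^{Q,\omega}$, so we check that this is the
normalized torsion. We first recall the definitions.

The tensors $[a,0]$ form the $S^3\Hh$-isotypic part of $\Lambda^2V^*\otimes V$.
The \textsf{Obata connection} $\nabla^H$ is the unique connection preserving $H$
with torsion in this part. The \textsf{unimodular Oproiu connection}
$\nabla^{Q,\vol}$ is the unique connection preserving $Q$ and $\vol=\omega^{2n}$
with torsion in this part and satisfying $\Tr a=0$; see \cite{Sal,AM}. Let
$\nabla'$ stand for $\nabla^H$, respectively $\nabla^{Q,\vol}$. Following
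\cite{CGWI}, the \textsf{canonical connection} $\nabla^{H,\omega}$, respectively
$\nabla^{Q,\omega}$, is $\nabla'+A$, where
$A(X,Y,Z)=\frac12(\nabla'_X\omega)(Y,Z)$.

\begin{prop}\label{canonical}
The canonical connection is adapted, and its torsion is the normalized torsion
$[a,b]$. Moreover, $\nabla'$ has torsion $[a,0]$, and $\nabla'\omega=2\hat b$.
\end{prop}

\begin{proof}
Let $[a,0]$ be the torsion of $\nabla'$, and choose any adapted connection
$\nabla$. Then $\nabla'=\nabla+\hat c+S$ with $S\in V^*\otimes\fr{sp}(1)$, where
$S=0$ in the hs-H case. Since $\nabla\omega=0$ and $S$ is symmetric in $Y,Z$,
\[
(\nabla'_X\omega)(Y,Z)=-\hat c(X,Y,Z)+\hat c(X,Z,Y)=2\hat b(X,Y,Z)\,,
\]
where $b_{xyz}:=-\frac12(c_{xyz}+c_{xzy})$. Thus $A=\hat b$. As $c+b$ is skew in
$y,z$, the connection $\nabla'+A$ is adapted. Its torsion is
$[a,0]+\delta\hat b=[a,b]\in\D$.

In the qs-H case $\Tr a=0$ by definition. Also, $\nabla$ and $\nabla'$ both
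preserve $\vol$, so the endomorphism $\nabla'_X-\nabla_X$ is trace-free. Its
trace is $2(\Tr c)_x(p)$. Hence $\Tr b=-\Tr c=0$, and $[a,b]\in\X_{12345}$.
\end{proof}

\begin{rem}
The torsion of $\nabla^H$ is often given as $\frac16\sum_kN_{J_k}$, where
$H=\{J_1,J_2,J_3\}$ and $N_J$ is the Nijenhuis tensor. This agrees with the
definition above. Indeed, for a connection preserving $H$ with torsion $T=[a,b]$
and for $J\in H$,
\begin{align*}
N_J(X,Y,Z)={}&T(X,Y,Z)-T(JX,JY,Z)\\
&-T(JX,Y,JZ)-T(X,JY,JZ)\,.
\end{align*}
On $\Hh\otimes\Hh$ one has $\sum_kJ_k\otimes J_k=1-2P$, where $P$ exchanges the
factors. So $\frac16\sum_kN_{J_k}$ is the average of $T$ over the three
transpositions of $p,q,r$, and by Lemma \ref{spinor} this average is $[a,0]$. In
particular, $H$ is hypercomplex exactly when all $N_{J_k}$ vanish.
\end{rem}

\section{Integrability conditions}\label{sec2}

\subsection{Hypercomplex, quaternionic and symplectic torsion}
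It remains to intersect $\D$ with the three spaces appearing in
\eqref{criteria}.

\begin{prop}\label{inter}
For every $n\geq2$,
\begin{align*}
\D\cap\delta\big(V^*\otimes\fr{gl}(n,\Hn)\big)&=\X_{3457}\,,\\
\D\cap\delta\big(V^*\otimes(\fr{gl}(n,\Hn)\oplus\fr{sp}(1))\big)&=\X_{34567}\,,\\
\D\cap\ke\cyc&=\X_{1567}\,.
\end{align*}
\end{prop}

\begin{proof}
Let $[a,b]\in\D$. By Proposition \ref{normal}, it lies in the first space
exactly when $a=0$, and in the second exactly when $a=\xi\wedge g$ for some
$\xi$. This gives the first two identities. It lies in the third space exactly
when $\cyc a=0$ and $b$ is totally symmetric. Now $\cyc(\xi\wedge g)=0$ and
$\eta\cdot g$ is totally symmetric. After subtracting an element of $\X_{67}$ we
may therefore assume that $\Tr a=0$ and $\Tr b=0$. The two conditions are then
the definitions of $\X_1$ and $\X_5$.
\end{proof}

\subsection{1st-order conditions for $\SO^*(2n)\Sp(1)$-structures}
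The next statement comprises Theorems 1.3, 1.5 and 1.7 of \cite{CGWII}.

\begin{theorem}\label{thmQ}
For an almost qs-H structure $(Q,\omega)$ on $M^{4n}$, $n\geq2$, the following
hold.\\
\textsf{1)} $Q$ is quaternionic if and only if the type is $\X_{345}$.\\
\textsf{2)} $\omega$ is symplectic if and only if the type is $\X_{15}$.\\
\textsf{3)} Both conditions hold if and only if the type is $\X_5$.\\
In each case, an equivalent condition is that all other components of the
torsion of $\nabla^{Q,\omega}$ vanish.
\end{theorem}

\begin{proof}
The normalized torsion takes values in $\X_{12345}$ and is the torsion of an
adapted connection. By \eqref{criteria} and Proposition \ref{inter}, $Q$ is
quaternionic exactly when it takes values in
$\X_{12345}\cap\X_{34567}=\X_{345}$. Likewise, $\dd\omega=0$ exactly when it takes
values in $\X_{12345}\cap\X_{1567}=\X_{15}$. These two modules meet in $\X_5$.
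The last sentence follows from Proposition \ref{canonical}.
\end{proof}

\subsection{1st-order conditions for $\SO^*(2n)$-structures}
In the same way we obtain Theorems 1.8, 1.9 and 1.10 of \cite{CGWII}.

\begin{theorem}\label{thmH}
For an almost hs-H structure $(H,\omega)$ on $M^{4n}$, $n\geq2$, the following
hold.\\
\textsf{1)} $H$ is hypercomplex if and only if the type is $\X_{3457}$.\\
\textsf{2)} $\omega$ is symplectic if and only if the type is $\X_{1567}$.\\
\textsf{3)} Both conditions hold if and only if the type is $\X_{57}$.\\
In each case, an equivalent condition is that all other components of the
torsion of $\nabla^{H,\omega}$ vanish.
\end{theorem}

\begin{proof}
The normalized torsion takes values in $\D$ and is the torsion of an adapted
connection. So \textsf{1)} and \textsf{2)} follow from \eqref{criteria} and the
first and third identities of Proposition \ref{inter}. Part \textsf{3)} follows
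from $\X_{3457}\cap\X_{1567}=\X_{57}$, and the last sentence from Proposition
\ref{canonical}.
\end{proof}

\subsection{The conditions via distinguished connections}
The normal form also yields the criteria in terms of $\nabla^H$ and
$\nabla^{Q,\vol}$, compare \cite[Sections 2.2 and 2.3]{CGWII}.

\begin{corol}
Let $\nabla'$ be $\nabla^H$ in the hs-H case and $\nabla^{Q,\vol}$ in the qs-H
case, and let $T'$ be its torsion.\\
\textsf{1)} The canonical connection is torsion-free if and only if $T'=0$ and
$\nabla'\omega=0$.\\
\textsf{2)} The form $\omega$ is closed if and only if $\cyc T'=0$ and
$\cyc(\nabla'\omega)=0$.
\end{corol}

\begin{proof}
By Proposition \ref{canonical}, the canonical connection has torsion $[a,b]$,
where $T'=[a,0]$ and $\nabla'\omega=2\hat b$. This gives \textsf{1)}. By part
\textsf{3)} of Proposition \ref{normal}, $\cyc[a,b]$ vanishes exactly when
$\cyc[a,0]=\cyc T'$ and $\cyc[0,b]=2\,\cyc\hat b=\cyc(\nabla'\omega)$ both vanish.
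\end{proof}

\end{document}
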